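# A short proof of the monotonicity test for time-harmonic elastic waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eberle-Blick and Pohjola showed that inclusions in an elastic body can be located by counting the negative eigenvalues of a difference of Neumann-to-Dirichlet maps. We prove their theorem from one algebraic identity and one lemma. The lemma bounds the index of a quadratic form from below using plane pressure waves, and it replaces the construction of localized solutions under constraints. The proof also gives a sharper eigenvalue bound and needs fewer assumptions on the coefficients.

## 1. The theorem

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain. Let $\Gamma_N\neq\emptyset$ and $\Gamma_D$ be disjoint relatively open subsets of $\partial\Omega$ whose closures cover $\partial\Omega$. Fix a real frequency $\omega\ne0$. All function spaces are real. Put
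$$
H=\{u\in H^1(\Omega)^3: u|_{\Gamma_D}=0\},\qquad G=L^2(\Gamma_N)^3,
$$
and write $\langle\cdot,\cdot\rangle$ for the inner product of $G$. With $\hat\nabla u=\frac12(\nabla u+\nabla u^T)$, set
$$
Eu=(E_1u,E_2u,E_3u)=(\operatorname{div}u,\ \sqrt2\,\hat\nabla u,\ \omega u).
$$
For a triple $s=(s_1,s_2,s_3)\in L^\infty(\Omega)^3$ define
$$
a_s(u,v)=\int_\Omega\sum_{j=1}^3 s_j\,E_ju\cdot E_jv\,dx,\qquad a_s[u]=a_s(u,u).
$$
Inequalities between triples are meant componentwise and almost everywhere.

A *medium* is a triple $c=(\lambda,\mu,-\rho)\in L^\infty(\Omega)^3$ in which $\lambda$ and $\mu$ have positive lower bounds. Then $a_c$ is the bilinear form of the Navier equation
$$
\operatorname{div}\big(2\mu\hat\nabla u+\lambda(\operatorname{div}u)\,\mathrm{Id}\big)+\omega^2\rho u=0 .
$$
A number $\sigma$ is an *eigenvalue* of $c$ if $a_c(\varphi,\cdot)=-\sigma(\varphi,\cdot)_{L^2}$ on $H$ for some nonzero $\varphi\in H$. Let $d(c)$ be the number of positive eigenvalues. Eigenvalues are always counted with multiplicity.

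The medium is *nonresonant* if $0$ is not an eigenvalue. In that case each traction $g\in G$ determines a unique $u_g\in H$ with
$$
a_c(u_g,v)=\langle g,v\rangle\qquad(v\in H).
$$
The Neumann-to-Dirichlet map is $\Lambda g=u_g|_{\Gamma_N}$. For a second nonresonant medium $c^\flat$ we write $u_g^\flat$ and $\Lambda^\flat$. The number of negative eigenvalues of $\Lambda^\flat-\Lambda$ is denoted by $n_-(\Lambda^\flat-\Lambda)$.

Call an open set $U\subset\Omega$ *accessible* if it is connected and contains $V\cap\Omega$ for some open ball $V$ centred at a point of $\Gamma_N$. The *outer support* of a measurable set $D\subset\Omega$ is
$$
\operatorname{osupp}D=\Omega\setminus\bigcup\{U:\ U\text{ accessible},\ \chi_D=0\text{ a.e. on }U\}.
$$
In [EP1] this definition is phrased with $\partial\Omega$ in place of $\Gamma_N$. The two versions agree whenever each component of $\partial\Omega$ meets $\Gamma_N$, in particular when $\partial\Omega$ is connected. Without that condition the theorem below can fail for the $\partial\Omega$ version. Both facts are proved in the appendix.

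Fix a background $c_0=(\lambda_0,\mu_0,-\rho_0)$ with constants $\lambda_0,\mu_0,\rho_0>0$. The main result of [EP1] is the following.

**Theorem A** ([EP1, Theorems 6.4 and 6.5]). *Let $D_1,D_2,D_3\Subset\Omega$ be measurable, with union $D$. Let $\psi_j\in L^\infty(\Omega)$ satisfy $\psi_j>m_j$ for constants $m_j>0$. Let $B\Subset\Omega$ be an open ball and $\alpha\in[0,\infty)^3$. Suppose that*
$$
c=c_0+(\chi_{D_1}\psi_1,\ \chi_{D_2}\psi_2,\ \chi_{D_3}\psi_3)\qquad\text{and}\qquad c^\flat=c_0+\chi_B\,\alpha
$$
*are nonresonant.*

1. *Let $I\subset\{1,2,3\}$. Suppose that $B\subset D_j$ and $\alpha_j\le m_j$ for $j\in I$, and that $\alpha_j=0$ for $j\notin I$. Then $n_-(\Lambda^\flat-\Lambda)\le d(c_0)<\infty$.*
2. *If $B\not\subset\operatorname{osupp}D$ and $\alpha\neq0$, then $n_-(\Lambda^\flat-\Lambda)=\infty$.*

We deduce it from a more general statement.

**Theorem B.** *Let $c$ and $c^\flat$ be any nonresonant media.*

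**(a)** *If $c^\flat\le c$ in $\Omega$, then $n_-(\Lambda^\flat-\Lambda)\le d(c^\flat)-d(c)$.*

**(b)** *Suppose that on some accessible set $U$ we have $c=c_0$, $c^\flat\ge c_0$ and $c^\flat\not\equiv c_0$. Then $n_-(\Lambda^\flat-\Lambda)=\infty$.*

## 2. Previous work and what is new

The monotonicity method goes back to Tamburrino and Rubinacci [TR]. Harrach and Ullrich [HU] justified it using the energy inequalities of Kang, Seo and Sheen [KSS] and Ikehata [I], together with localized potentials [G]. Eberle and Harrach [EH] treated static elasticity.

Harrach, Pohjola and Salo [HPS1] extended the method to the Helmholtz equation by working modulo finite-dimensional subspaces. Their Theorem 1.1 is the scalar model for Theorem B(b). In [HPS2] they proved the scalar analogue of Theorem B(a), using analytic perturbation theory and unique continuation.

The only proof of Theorem A that I know is the one in [EP1]. It constructs solutions whose displacement, strain and divergence blow up on one set and tend to zero on another, with tractions orthogonal to a given finite-dimensional space. This requires:

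- a Runge theorem with constraints, followed by interior elliptic estimates;
- an auxiliary Maxwell-type problem, with Gaffney's inequality and its own Fredholm theory, to find enough solutions with nonzero divergence;
- an auxiliary Neumann problem, with four compatibility conditions on its data;
- a third, smoothed medium and its Neumann-to-Dirichlet map;
- the unique continuation theorem of Lin, Nakamura, Uhlmann and Wang for variable Lamé coefficients.

Later work on related theorems also goes through localized solutions. Eberle-Blick and Pohjola [EP2] prove a linearized test, again using a Maxwell-type system. Harrach and Xiang [HX] prove a far-field analogue in the plane. Garde, Hyvönen and Pohjola [GHP] treat shear modulus inclusions in elastostatics, by constrained Runge approximation with gradients of harmonic functions. Those gradients are static counterparts of the pressure waves used below.

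**What is new.** The proof below uses none of the five items above. Three observations make this possible.

1. It is enough to show that a quadratic form has infinite index. This property survives passage to a dense subspace and to a subspace of finite codimension. The approximation argument therefore needs no constraints.
2. A Cauchy–Schwarz step, modelled on the static inequalities of [KSS, I], bounds $\Lambda^\flat-\Lambda$ from above in terms of $u_g$ rather than $u_g^\flat$. On $U$, the field $u_g$ solves an equation with constant coefficients.
3. For that equation, plane pressure waves span an explicit infinite-dimensional space in which every nonzero solution has nonzero divergence.

The approximation step is the classical duality argument of Lax [L], which we carry out in full. Besides basic Hilbert and Sobolev space theory, we use only Korn's inequality and the analyticity of harmonic functions.

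Theorem B also strengthens Theorem A. Part (a) replaces the bound $d(c_0)$ by $d(c^\flat)-d(c)$. Part (b) allows bounded measurable test perturbations and imposes no sign condition on $c-c^\flat$ outside $U$.

## 3. The proof

### 3.1. Preliminaries

The *index* $\operatorname{ind}Q$ of a quadratic form $Q$ is the supremum of the dimensions of the finite-dimensional subspaces on which $Q$ is negative definite. It has three elementary properties.

**(i)** If $R$ is linear and $Q'[Rx]\le Q[x]$ for all $x$, then $\operatorname{ind}Q\le\operatorname{ind}Q'$. Indeed, $R$ maps each negative definite subspace injectively onto a negative definite subspace.

**(ii)** Restriction to a subspace of codimension $m$ lowers the index by at most $m$.

**(iii)** Restriction of a continuous form to a dense subspace does not change the index. Indeed, a negative definite matrix $(Q(x_i,x_j))_{i,j\le n}$ stays negative definite under small changes of $x_1,\dots,x_n$.

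Korn's inequality states that $\|u\|_{H^1}\le C(\|\hat\nabla u\|_{L^2}+\|u\|_{L^2})$ on a bounded Lipschitz domain [OSY, Chapter I, §2]. So for any medium $c$ and large $t$, the form $a_c+t(\cdot,\cdot)_{L^2}$ is an equivalent inner product on $H$. By Rellich's theorem, $a_c$ is represented in this inner product by the identity minus a compact self-adjoint operator. The spectral theorem and the Fredholm alternative now give two standard facts.

- We have $\operatorname{ind}a_c=d(c)<\infty$, and $a_c\ge0$ on a subspace of $H$ of codimension $d(c)$.
- If $c$ is nonresonant, then $u\mapsto a_c(u,\cdot)$ is an isomorphism from $H$ onto $H^*$.

The map $\Lambda$ is compact because the trace map $H\to G$ is compact. It is self-adjoint because $\langle\Lambda g,f\rangle=a_c(u_g,u_f)$. Hence
$$
n_-(\Lambda^\flat-\Lambda)=\operatorname{ind}T,\qquad\text{where }T[g]=\langle(\Lambda^\flat-\Lambda)g,g\rangle .
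$$

### 3.2. The lemma

**Lemma.** *Let $c$ be a nonresonant medium that equals $c_0$ on an accessible set $U$. Let $s\in L^\infty(\Omega)^3$ satisfy $s\le0$ and $s\not\equiv0$ on $U$. Then the form $g\mapsto a_s[u_g]$ on $G$ has infinite index.*

*Proof.* Choose an open ball $O\Subset U$ on which $s\not\equiv0$, and put $W=U\setminus\overline O$. Then $W$ is accessible, since paths in $U$ can be diverted around $\overline O$ along a slightly larger sphere. For $g\in G$ and $F=(F_1,F_2,F_3)\in L^2(\Omega;\mathbb R\times\mathbb R^{3\times3}\times\mathbb R^3)$ put
$$
Jg=\chi_{\Omega\setminus W}\,Eu_g,\qquad Q[F]=\int_\Omega\sum_{j=1}^3s_j|F_j|^2\,dx .
$$
Since $s\le0$ on $W$, we have $a_s[u_g]\le Q[Jg]$. By (i), applied to a linear right inverse of $J$, it suffices to show that $Q$ has infinite index on $\operatorname{ran}J$. By (iii), we may replace $\operatorname{ran}J$ by its closure in $L^2$.

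*Step 1: an explicit negative subspace.* The background operator is
$$
L_0=\mu_0\Delta+(\lambda_0+\mu_0)\nabla\operatorname{div}+\omega^2\rho_0 .
$$
Define $k>0$ by $k^2=\omega^2\rho_0/(\lambda_0+2\mu_0)$. Let $P$ be the span of the plane pressure waves $\nabla\cos(k\,\theta\cdot x)$, $|\theta|=1$. It is infinite-dimensional, because exponentials with distinct frequencies are linearly independent.

Each $\phi\in P$ has the form $\phi=\nabla h$ with $\Delta h=-k^2h$. Thus
$$
L_0\phi=\nabla\big((\lambda_0+2\mu_0)\Delta h+\omega^2\rho_0h\big)=0,
\qquad
\operatorname{tr}\hat\nabla\phi=\operatorname{div}\phi=-k^2h .
$$
If $\phi\neq0$, then none of the three real-analytic functions $|E_j\phi|^2$ vanishes identically, so each is positive almost everywhere. Hence
$$
Q[\chi_OE\phi]<0\qquad\text{for all }\phi\in P\setminus\{0\}.
$$

*Step 2: this subspace lies in $\overline{\operatorname{ran}J}$.* Let $F\perp\operatorname{ran}J$ and $\phi\in P$. We must show that $F\perp\chi_OE\phi$. Let $z\in H$ solve
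$$
a_c(z,v)=\int_{\Omega\setminus W}F\cdot Ev\,dx\qquad(v\in H).\tag{1}
$$
Taking $v=u_g$ gives $\langle g,z\rangle=(F,Jg)_{L^2}=0$ for every $g\in G$. So $z|_{\Gamma_N}=0$.

We claim that $z=0$ in $W$. Choose an open ball $V$ centred on $\Gamma_N$ with $V\cap\Omega\subset W$ and $V\cap\partial\Omega\subset\Gamma_N$. Extend $z$ by zero to $V\setminus\Omega$. Since the trace vanishes on $\Gamma_N$, the extension lies in $H^1_{\rm loc}(W\cup V)^3$. Every $v\in C_c^\infty(W\cup V)^3$ restricts to an element of $H$ for which the right side of (1) is zero. Therefore $L_0z=0$ in the connected open set $W\cup V$, and $z$ vanishes on its nonempty open subset $V\setminus\overline\Omega$.

Distributional solutions of $(\Delta+\ell^2)f=0$ are real-analytic, because $e^{\ell t}f(x)$ is harmonic in $(x,t)$. Taking the divergence of $L_0z=0$ gives $(\Delta+k^2)\operatorname{div}z=0$, so $\operatorname{div}z=0$ in $W\cup V$. Then $\mu_0\Delta z+\omega^2\rho_0z=0$, so $z=0$ in $W\cup V$. This proves the claim.

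Finally, choose $\eta\in C_c^\infty(U)$ with $\eta=1$ on $O$, and take $v=\eta\phi$ in (1):
$$
\int_OF\cdot E\phi\,dx=a_c(z,\eta\phi)=-\int_Uz\cdot L_0(\eta\phi)\,dx=0 .
$$
The last integral vanishes because $z=0$ on $U\setminus\overline O$ and $L_0(\eta\phi)=0$ on $O$. ∎

### 3.3. Proof of Theorem B

Write $u=u_g$, $u^\flat=u^\flat_g$ and $w=u^\flat-u$. All three depend linearly on $g$. For every $v\in H$,
$$
a_c[u-v]=\langle\Lambda g,g\rangle-2\langle g,v\rangle+a_c[v].
$$
Subtracting this from the same formula for $c^\flat$ gives
$$
T[g]=a_{c-c^\flat}[v]+a_{c^\flat}[u^\flat-v]-a_c[u-v]\qquad(v\in H).\tag{2}
$$

**(a)** Take $v=u-z$ in (2), with $z\in H$ arbitrary. Since $c-c^\flat\ge0$,
$$
a_{c^\flat}[w+z]\le T[g]+a_c[z].
$$
The right side is a quadratic form on $G\times H$ of index at least $\operatorname{ind}T+d(c)$. By (i), $\operatorname{ind}T+d(c)\le d(c^\flat)$.

**(b)** Write $c-c^\flat=p-q$, where $p,q\ge0$ are the componentwise positive and negative parts. Taking $v=u^\flat$ in (2) gives
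$$
T[g]=a_p[u^\flat]-a_q[u^\flat]-a_c[w].
$$
The triple $c-p=\min(c,c^\flat)$ is a medium. Fix $\varepsilon>0$ so small that $b=c-p-\varepsilon(p+q)$ is still a medium, possibly a resonant one. Put $\kappa=1+1/\varepsilon$. The inequality $|x+y|^2\le\kappa|x|^2+(1+\varepsilon)|y|^2$, applied to $u^\flat=u+w$ and to $u=u^\flat-w$, gives
$$
a_p[u^\flat]\le\kappa\,a_p[u]+(1+\varepsilon)a_p[w],\qquad
-a_q[u^\flat]\le-\kappa^{-1}a_q[u]+\varepsilon\,a_q[w].
$$
Hence
$$
T[g]\le a_s[u_g]-a_b[w],\qquad\text{where }s=\kappa p-\kappa^{-1}q .
$$
The form $a_b$ is nonnegative on a subspace of $H$ of finite codimension. So $T[g]\le a_s[u_g]$ on a subspace of $G$ of finite codimension. On $U$ we have $p=0$ and $q\not\equiv0$, so the Lemma applies to $s$. By (ii) and (i), $\operatorname{ind}T=\infty$. ∎

### 3.4. Proof of Theorem A

In case 1 we have $c_0\le c^\flat\le c$. Theorem B(a) and (i) give
$$
n_-(\Lambda^\flat-\Lambda)\le d(c^\flat)\le d(c_0)<\infty .
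$$

In case 2, the ball $B$ meets an accessible set $U$ on which $c=c_0$. The set $B\cap U$ is open and nonempty, and $\alpha\ne0$. So $c^\flat\ge c_0$ and $c^\flat\not\equiv c_0$ on $U$, and Theorem B(b) applies. ∎

## Appendix. The definition of the outer support

This appendix compares our definition with the wording in [EP1]. It is not used in Section 3.

**The two versions agree if each component of $\partial\Omega$ meets $\Gamma_N$.** Let $D\Subset\Omega$, and let $S$ be the essential support of $\chi_D$. Since $\Omega$ is Lipschitz, each $x\in\partial\Omega$ has an open neighbourhood $V_x$, disjoint from $S$, such that $V_x\cap\Omega$ is connected. So exactly one component $U_x$ of $\Omega\setminus S$ has $x$ in its closure, and $U_x\supset V_x\cap\Omega$.

The complement of the outer support in $\Omega$ is $\bigcup_{x\in\partial\Omega}U_x$ in one version and $\bigcup_{x\in\Gamma_N}U_x$ in the other. The map $x\mapsto U_x$ is locally constant, hence constant on each component of $\partial\Omega$. The two unions therefore coincide.

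**In general the $\Gamma_N$ version is needed.** The proof in [EP1] also assumes access from $\Gamma_N$, through its condition (5.1). To see that this cannot be dropped, take
$$
\Omega=\{1<|x|<4\},\quad\Gamma_D=\{|x|=1\},\quad\Gamma_N=\{|x|=4\},\quad D_1=D_2=D_3=\{2<|x|<3\},
$$
and a ball $B\Subset\{1<|x|<2\}$. Then $B$ lies outside the outer support in the $\partial\Omega$ version.

Fix $\omega\neq0$ so small that $a_{c_0}$ is coercive on $H$. This is possible by Korn's inequality for fields vanishing on $\Gamma_D$, namely $\|u\|_{H^1}\le C\|\hat\nabla u\|_{L^2}$ [OSY, Chapter I, §2]. Then $a_c$ and $a_{c^\flat}$ are coercive too.

Let $\eta$ be smooth, with $\eta=1$ for $|x|\le2$ and $\eta=0$ for $|x|\ge3$. For $u=u_g$ we have $a_c(u,\eta u)=\langle g,\eta u\rangle=0$. Hence $a_c[\eta u]=a_c((\eta-1)u,\eta u)$, which is an integral over $D$ alone. Coercivity and Korn's inequality on $D$ give
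$$
\|Eu\|^2_{L^2(B)}\le C_1\,a_c[\eta u]\le C_2\|u\|^2_{H^1(D)}\le C_3\|Eu\|^2_{L^2(D)},
$$
with constants independent of $g$ and $\alpha$. Now (2) with $v=u$ yields
$$
T[g]\ge a_{c-c^\flat}[u]\ge\big(\min_jm_j-C_3\max_j\alpha_j\big)\|Eu\|^2_{L^2(D)}.
$$
So for small $\alpha\neq0$, the operator $\Lambda^\flat-\Lambda$ has no negative eigenvalue.
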